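# Underwriting Privacy: Near-Optimal Differentially Private Data Acquisition in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a platform that learns from $n$ users who accept different levels of pure differential privacy. Known minimax results for this problem concern a scalar mean. We prove a simulation theorem that is not tied to any task. It turns every adaptive combination of Gaussian and exponential mechanisms into a purely private algorithm with almost the same output distribution, and it shows that the cost of doing so can be borne by a few users. For example, if such an algorithm is approximately private at level $\varepsilon$, then $O(\varepsilon n)$ public users suffice to give everyone else pure $O(\varepsilon)$-privacy, whatever the dimension or the number of rounds. As a consequence, we determine the minimax risk of $d$-dimensional mean estimation and of Lipschitz convex learning for every vector of privacy levels, up to a logarithmic factor. Unlike in the scalar case, linear estimators and uniform privacy levels can be polynomially suboptimal. Finally, we give a dominant-strategy acquisition mechanism whose allocation is computed in time $O(n\log n)$ and whose cost is within $O(\log n)$ of the optimum over all Bayesian mechanisms and all estimators.

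## 1. Introduction

Platforms train high-dimensional models on personal data, and the people who supply the data value their privacy very differently. Differential privacy lets a platform promise each user her own bound on privacy loss and pay her accordingly. The platform must then decide how much privacy loss to buy, from whom, and how to use it.

Fallah et al. (2024) answered this question for a scalar mean. They showed that a weighted average with Laplace noise is nearly minimax optimal and designed the best mechanism based on it. They left multi-dimensional parameters and regression open, because the optimal estimators were unknown. Cyffers and Ziani (2026) later showed that, for a scalar mean, discarding the most cautious users and giving the rest one common level loses only logarithmic factors. They conjectured that similar conclusions hold for broader tasks.

This paper shows that the answer changes in high dimensions. There, pure privacy is known to be more expensive than approximate privacy. To estimate a mean in $\mathbb R^d$ with a common privacy level, that level can need to be about $\sqrt d$ times larger. Our main finding is that this surcharge need not be paid by each user. It can be moved onto a small group of users who are willing to bear it. We say that these users *underwrite* the privacy of the others.

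In the first part of the paper, we prove this for every algorithm whose likelihood is smooth and log-concave in the data histogram. The class contains all adaptive compositions of Gaussian and exponential mechanisms with additive statistics, including noisy gradient descent and private multiplicative weights. Theorem 1 simulates any such algorithm in total variation under pure privacy. Each user needs roughly the level she would have had under approximate privacy. The only other requirement concerns the aggregate curve $K(t)=\sum_i\min\{\varepsilon_i,t\}$.

In the second part, we show that this curve determines the minimax risk of mean estimation and Lipschitz convex learning, up to a logarithmic factor. For some privacy levels the optimal mean squared error is $O(\log n/n)$, while every linear estimator and every estimator with a common level has error $\Omega(n^{-3/4})$. Public data can likewise help by a polynomial factor in the worst case.

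In the last part, we let users report their privacy sensitivities strategically. The cheapest way to reach a given rate is an explicit schedule that depends only on the ranks of the users' virtual costs. When levels are capped at one, the schedule has at most two tiers, apart from rounding.

The main technical step is to write the likelihood as a lower envelope of exponentials of linear functions of the data, and then to replace each user's linear term by a bounded one. Cautious users have their terms clipped, and underwriters add a penalty for large values. A compression argument shows that the penalties make up for the clipping simultaneously for all the linear functions.

### 1.1. Related Literature

The study of markets for differentially private data began with Ghosh and Roth (2011). We follow the Bayesian formulation of Fallah et al. (2024), and Cummings et al. (2023) study a related model. Anjarlekar et al. (2023) design a mechanism around a particular logistic regression algorithm. Our guarantee is relative to all estimators.

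On the statistical side, Chaudhuri et al. (2025) determine the scalar minimax risk up to constants, and Dong and Ge (2026) treat Gaussian data. Jorgensen et al. (2015) reduce heterogeneous levels to a common level by sampling, an idea we use in a preprocessing step. Cyffers and Ziani (2026) point out that no near-optimal estimator was known even for linear regression.

Our paper also relates to private learning with public data (Beimel et al. 2013, Alon et al. 2019, Bie et al. 2022). For bounded means and convex optimization under approximate privacy, Lowy et al. (2024) and Ullah et al. (2024) show that one cannot substantially beat the better of two baselines: ignore the private data, or treat all data as private. Lowy et al. also obtain such bounds for pure privacy in part of the parameter range. We show that under pure privacy the conclusion fails in general.

Finally, several papers convert approximate to pure privacy at a common level. Lin et al. (2025) use randomized post-processing. The closest work to ours is Fitzsimons (2026), who makes private multiplicative weights purely private with a likelihood envelope and a Maurey-type sampling argument (see also Zou 2026). Our Lemma 2 adapts that sampling argument. In those works every user bears a cost that grows with the size of the data domain or the output space, and moving that cost to other users is the new point here. We also draw on clamped likelihood ratios (Canonne et al. 2019) and sample compression (Littlestone and Warmuth 1986).

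Section 2 describes the model, and Section 3 presents the simulation theorem. Section 4 derives the minimax rates, and Section 5 designs the acquisition mechanism. Section 6 concludes. All remaining proofs are in the appendix.

## 2. Heterogeneous privacy and the platform's algorithms

Each user $i\in\{1,\dots,n\}$ holds a record $x_i\in\mathcal X$, and the platform is trusted with the records. We write $\wedge$ and $\vee$ for minimum and maximum, $v^+=v\vee0$, and $\|\cdot\|$ for the Euclidean norm.

### 2.1. Privacy profiles

**Definition 1 (Heterogeneous pure privacy).** Let $\boldsymbol\varepsilon\in[0,\infty]^n$. An algorithm $M$ is $\boldsymbol\varepsilon$-private if
$$\mathbb P(M(\mathbf x)\in A)\le e^{\varepsilon_i}\,\mathbb P(M(\mathbf x')\in A)$$
for every event $A$, every $i$ with $\varepsilon_i<\infty$, and all datasets $\mathbf x,\mathbf x'$ that differ only in record $i$.

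We call $\boldsymbol\varepsilon$ a *profile*, and we call a user with $\varepsilon_i=\infty$ *public*. The *budget curve* of the profile is
$$K(t)=\sum_{i=1}^n(\varepsilon_i\wedge t),\qquad t\ge0 .$$
It is continuous, nondecreasing and concave. The ratio $K(t)/t$ is nonincreasing and at most $n$.

### 2.2. Smooth log-concave algorithms

Let $\mathcal X$ be finite, and let $\delta_z\in\mathbb R^{\mathcal X}$ be the indicator of $z\in\mathcal X$.

**Definition 2 (Smooth log-concave algorithm).** A family $(p_\nu)_{\nu\in\mathbb R^{\mathcal X}}$ of positive probability densities on a common $\sigma$-finite measure space is *smooth log-concave* if, for every output $y$, the map $\nu\mapsto\log p_\nu(y)$ is concave and twice continuously differentiable, and
$$\frac{\partial^2}{\partial\nu_z^2}\log p_\nu(y)\ge-1\qquad\text{for all }\nu\text{ and }z .$$
To run the algorithm on $\mathbf x$ with *weight* $a>0$ is to draw $y\sim p_\mu$, where $\mu=a\sum_i\delta_{x_i}$.

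**Lemma 1.** *Consider an algorithm with finitely many rounds. In round $j$ it chooses functions $q_j$ and $m_j>0$ based on earlier outputs and performs one of the following steps, whose type and output space are fixed in advance.*

1. *It releases $\sum_z\nu_zq_j(z)+N(0,I)$, where $\|q_j(z)\|\le\kappa_j$.*
2. *It draws $y_j$ from a finite set with probability proportional to $m_j(y_j)\exp\big(\sum_z\nu_zq_j(z,y_j)\big)$, where $|q_j|\le\kappa_j$.*

*If $\sum_j\kappa_j^2\le1$, then the law of the transcript is smooth log-concave.*

Indeed, the log-likelihood of a fixed transcript is a sum of concave terms, one per round. Their second derivatives in $\nu_z$ are $-\|q_j(z)\|^2$ and $-\mathrm{Var}\,q_j(z,\cdot)$, respectively.

For a parameter $\ell$, we define the *nominal level*
$$\varepsilon_0=a\sqrt{2\ell}.$$
When $\varepsilon_0\le1\le\ell$, standard composition bounds show that the algorithms of Lemma 1 are $(O(\varepsilon_0),e^{-\ell})$-differentially private (Dwork and Roth 2014). In general they are far from purely private at this level.

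## 3. Underwriting pure privacy

### 3.1. The simulation theorem

For a permutation $\sigma$, write $\mathbf x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$.

**Theorem 1.** *Let $(p_\nu)$ be smooth log-concave, and fix $a>0$, $\ell\ge\log(10n)$ and $\gamma\ge1$. Put $\lambda=na$, $\varepsilon_0=a\sqrt{2\ell}$ and $D=\log|\mathcal X|\wedge\lambda^2$. Suppose that*
$$\varepsilon_i\ge20\,\varepsilon_0\sqrt\gamma\quad\text{for all }i,\tag{1}$$
$$K(t)\ge64\,n\varepsilon_0\sqrt t\quad\text{whenever }\gamma\le t\le D/(2\ell).\tag{2}$$
*Then there is an $\boldsymbol\varepsilon$-private algorithm $M$ such that, for every dataset $\mathbf x$ and a uniformly random permutation $\sigma$,*
$$\mathbb E_\sigma\big\|\mathrm{Law}(M(\mathbf x_\sigma))-p_\mu\big\|_{\mathrm{TV}}\le10ne^{-\ell}.$$
*In particular, on i.i.d. records the two algorithms have output laws within $10ne^{-\ell}$ in total variation.*

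Privacy holds for every dataset. The random order is used only for accuracy, and it expresses that a user's level is unrelated to her record. Taking $\gamma=1$ gives two consequences.

**Corollary 1.** *Suppose every level is at least $20\varepsilon_0$. The conclusion of Theorem 1 holds in each of the following cases.*

1. *At least $64n\varepsilon_0$ users are public.*
2. *All levels are at most $1$, and $\sum_i\varepsilon_i\ge64\lambda\sqrt{\log|\mathcal X|}$.*

The first condition does not involve the domain, the dimension or the number of rounds. Proposition 2 shows that it is optimal up to a logarithmic factor. The second condition constrains only the sum of the levels, so the platform may buy that sum from whoever is cheapest.

The theorem cannot extend to all approximately private algorithms. Let the records be points $(v,f(v))$ on a random polynomial $f$ of degree $\lfloor n/2\rfloor$ over a very large finite field, with $v\neq0$ uniform. Once $n$ is a large multiple of $\log(1/\delta)/\varepsilon$, an $(\varepsilon,\delta)$-private algorithm can output $f(0)$ after a noisy check that most records lie on one such polynomial. However, $\lfloor n/2\rfloor$ public records reveal nothing about $f(0)$. Under pure privacy, the other users add at most the sum of their levels in mutual information, however large the field is.

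### 3.2. The construction

Define
$$H_y(u)=\sup_\nu\{\log p_\nu(y)-\langle u,\nu\rangle\},\qquad u\in\mathbb R^{\mathcal X}.$$
By concavity,
$$p_\mu(y)=\inf_u\exp\Big(H_y(u)+\sum_i a\,u(x_i)\Big).$$
We replace the unbounded term $a\,u(x_i)$ by a bounded function $\phi_i(u(x_i))$.

Let $R=\sqrt{2\ell\gamma}$, $B=\sqrt{R^2+2\log|\mathcal X|}$ and $r_k=2^kR$. Call an integer $k\ge0$ a *scale* if $r_k^2\le D$. For each scale, let $t_k$ be the smallest solution of $K(t_k)=64\lambda r_k$. By (2), it exists and $t_k\le r_k^2/(2\ell)$. With $t_{-1}=0$, set
$$b_{ik}=\tfrac14\big(\varepsilon_i\wedge t_k-\varepsilon_i\wedge t_{k-1}\big).$$
These numbers are nonnegative and satisfy
$$\sum_kb_{ik}\le\frac{\varepsilon_i}4,\qquad\sum_ib_{ik}\ge8\lambda r_k,\qquad b_{ik}\le B_k:=\frac{r_k^2}{8\ell}.\tag{3}$$
Define
$$\phi_i(v)=a\big((v\vee-R)\wedge4R\big)+\sum_kb_{ik}\big(1\wedge(v/r_k-1)^+\big),$$
$$h_{\mathbf x}(y)=\inf_{u\in[-B,B]^{\mathcal X}}\exp\Big(H_y(u)+\sum_i\phi_i(u(x_i))\Big).$$
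The algorithm $M$ draws $y$ with density proportional to $h_{\mathbf x}(y)$.

Privacy follows because the range of $\phi_i$ has length at most $\varepsilon_i/2$. Accuracy follows from two lemmas.

**Lemma 2.** *For every dataset $\mathbf x$, we have $\int h_{\mathbf x}\le\exp(8ne^{-\ell})$.*

**Lemma 3.** *Fix $\mathbf x$. Draw $Y\sim p_\mu$ and a uniform permutation $\sigma$ independently. With probability at least $1-2ne^{-\ell}$, we have $h_{\mathbf x_\sigma}(Y)\ge p_\mu(Y)$.*

Lemma 3 is where underwriting occurs. Clipping can lower the infimum only through functions $u$ that are large on some records. If $u$ is nearly optimal in the original infimum, then the set of those records has a short description. The underwriters hold a random subset of the records, so they hold their share of every such set. Their penalties then restore what the clipping removed.

## 4. Near-optimal estimation and learning in $d$ dimensions

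From now on, the records are i.i.d. from an unknown distribution $P$ on the unit ball $\mathbb B\subset\mathbb R^d$.

### 4.1. Minimax rates

If $K(d)<d$, set $\rho(\boldsymbol\varepsilon)=1$. Otherwise, let $\tau\le d$ be the smallest $t$ with $(t\wedge1)K(t)=d$, and set
$$\rho(\boldsymbol\varepsilon)^2=\max_{\tau\le t\le d}\ \frac{d\,(t\vee1)}{K(t)^2}.\tag{4}$$
In the latter case, the definition of $\tau$ gives
$$\frac1n\le\frac{\tau}{K(\tau)}=\frac{\tau(\tau\wedge1)}{d}\le\rho^2\le1.\tag{5}$$

Let $\mathcal L_d(\boldsymbol\varepsilon)$ be the infimum, over $\boldsymbol\varepsilon$-private estimators $\hat\theta$, of $\sup_P\mathbb E\|\hat\theta-\mathbb E_PX\|^2$. Throughout, $C$ denotes a universal constant.

**Theorem 2.** *For all $n$, $d$ and $\boldsymbol\varepsilon\in[0,\infty]^n$,*
$$\frac{\rho(\boldsymbol\varepsilon)^2}{32}\le\mathcal L_d(\boldsymbol\varepsilon)\le C\rho(\boldsymbol\varepsilon)^2\log(n+1).$$

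The same quantity governs convex learning. Let $\mathcal F$ be the class of losses $f:\mathbb B\times\mathbb B\to\mathbb R$ such that $f(w,x)$ is convex in $w$ and $1$-Lipschitz in each argument. After rescaling, $\mathcal F$ contains least-squares and logistic regression with bounded covariates, responses and coefficients. The excess risk of an output $\hat w$ is $\mathbb E f(\hat w,X)-\min_w\mathbb Ef(w,X)$, where $X\sim P$ is a fresh record.

**Theorem 3.** *For every profile and every $f\in\mathcal F$, some $\boldsymbol\varepsilon$-private algorithm has excess risk at most $C\rho(\boldsymbol\varepsilon)\sqrt{\log(n+1)}$ for all $P$. For the loss $f(w,x)=-\langle w,x\rangle$, every $\boldsymbol\varepsilon$-private algorithm has excess risk at least $\rho(\boldsymbol\varepsilon)/14$ for some $P$.*

The upper bounds apply Theorem 1 to the Gaussian mechanism and to noisy gradient descent. The lower bounds use a subpopulation that is rare enough to hide from the cautious users and diffuse enough to hide from the others. The parameter $t$ in (4) sets this trade-off.

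When all levels are at most $1$ and $\sum_i\varepsilon_i\ge d$, formula (4) reduces to
$$\rho^2=\frac{d}{K(\tau)^2}\ \vee\ \frac{d^2}{(\sum_i\varepsilon_i)^2}.\tag{6}$$
For $d=1$ the first term dominates, and it is the known scalar rate. The second term is the cost of pure privacy in high dimensions, and it depends only on the sum of the levels.

Next, suppose that $m$ users are public and the other $n_1$ have level $\varepsilon\le1$, with $n_1\varepsilon\ge d$ and $n_1\varepsilon/d\le m\le n_1\varepsilon$. The maximum in (4) over $t\ge1$ is attained at $t=n_1\varepsilon/m$, and
$$\rho^2=\Theta\Big(\frac1n+\frac{d}{m\,n_1\varepsilon}\Big).\tag{7}$$
For $n_1=d^3$, $\varepsilon=1/d$ and $m=d^2$, this is of order $d^{-3}$. Ignoring the private users, or treating all users as private, gives order $d^{-2}$.

### 4.2. An illustrative example and a converse

A *linear estimator* has the form $\sum_iw_ix_i+Z$, where $\sum_iw_i=1$ and the noise $Z$ is independent of the data. A *threshold estimator* discards the users below some level and is private at that level for all the rest.

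**Proposition 1.** *Let $d\ge2$ and $n=d^4$. Give $d^3$ users level $1$ and the others level $d^{-3/2}$. Then $\mathcal L_d(\boldsymbol\varepsilon)=O(\log n/n)$. Every $\boldsymbol\varepsilon$-private linear estimator and every threshold estimator has worst-case error $\Omega(n^{-3/4})$.*

Thus the gain from personalization can be polynomial, and the conclusion of Cyffers and Ziani (2026) does not extend to vector means. The two groups in this example are complements. Either group alone gives error $\Omega(n^{-3/4})$, while together they attain the non-private rate up to a logarithm.

**Proposition 2.** *Let $\ell=\log(10n^2)$ and $1/n\le20\varepsilon_0\le1$. There is a Gaussian mechanism with nominal level $\varepsilon_0$ that has the following property. If it can be simulated within total variation $1/n$ on i.i.d. records, with $m$ public users and all others at level $20\varepsilon_0$, then $m+1=\Omega(n\varepsilon_0/\ell)$.*

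## 5. Data acquisition with strategic users

User $i$ has a private sensitivity $c_i$, drawn from a known distribution $F_i$ with positive density $f_i$ on an interval $[\underline c_i,\bar c_i]\subset\mathbb R_+$. Sensitivities are independent of each other and of the records. Users may misreport sensitivities but not records. The *virtual cost* is $\psi_i(c)=c+F_i(c)/f_i(c)$.

**Assumption 1.** Each $\psi_i$ is nondecreasing.

Fix a cap $E\in[1,\infty]$. A *mechanism* maps the reports $\mathbf c$ to finite levels $\varepsilon_i(\mathbf c)\le E$, payments $\pi_i(\mathbf c)$, and an $\boldsymbol\varepsilon(\mathbf c)$-private estimator of the mean. User $i$ has utility $\pi_i-c_i\varepsilon_i$ and outside option zero. For a weight $W>0$, the platform's cost is
$$\mathbb E_{\mathbf c}\Big[W\cdot\mathrm{MSE}(\mathbf c)+\sum_i\pi_i(\mathbf c)\Big],$$
where $\mathrm{MSE}(\mathbf c)$ is the worst-case error of the chosen estimator. Let OPT be the infimum of this cost over all Bayesian incentive compatible, interim individually rational mechanisms.

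In Fallah et al. (2024), users also value accuracy. Their Proposition 2 reduces that model to the present objective with $W=n+1$, up to an additive constant that we omit.

### 5.1. Characterization of the cheapest profile

For a target $\alpha\in(0,1)$, let $\tau_\alpha$ solve $\tau_\alpha(\tau_\alpha\wedge1)=\alpha^2d$. Define
$$S_k(\alpha)=\max_{\tau_\alpha\le t\le d}\Big(\frac{\sqrt{d(t\vee1)}}{\alpha}-k\,(t\wedge E)\Big)^+,\qquad e_k(\alpha)=S_{k-1}(\alpha)-S_k(\alpha).$$
Call $\alpha$ *attainable* if $S_n(\alpha)=0$. We also call $\alpha=1$ attainable and set $e_k(1)=0$.

**Proposition 3.** *A profile in $[0,E]^n$ with $\rho\le\alpha$ exists if and only if $\alpha$ is attainable. In that case, for any costs $0\le\psi_{(1)}\le\dots\le\psi_{(n)}$, the profile $(e_k(\alpha))_{k=1}^n$ minimizes $\sum_k\psi_{(k)}\varepsilon_k$ among all such profiles.*

For $E=1$, $d\ge2$ and $\alpha<1/d$, the schedule has two tiers, apart from the users at the tier boundaries. The cheapest $\Theta(d/\alpha)$ users receive level $1$ and act as underwriters. The next users, up to rank $1/\alpha^2$, receive level $\alpha\sqrt d$. Without a cap, the top tier is replaced by levels that decrease roughly as $d/(2\alpha k)^2$ in the rank $k$.

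### 5.2. Computing a near-optimal mechanism

**Algorithm 1.**

1. Sort the reported virtual costs as $\psi_{(1)}\le\dots\le\psi_{(n)}$.
2. Among the attainable $\alpha\in\{2^{-j}:0\le j\le\log_2n\}$, choose one that minimizes $W\alpha^2+\sum_k\psi_{(k)}e_k(\alpha)$. Break all ties by a fixed rule.
3. Give level $e_k(\alpha)$ to the user of rank $k$, and run the estimator of Theorem 2.
4. Pay $\pi_i(\mathbf c)=c_i\varepsilon_i(\mathbf c)+\int_{c_i}^{\bar c_i}\varepsilon_i(z,\mathbf c_{-i})\,dz$.

**Theorem 4.** *Under Assumption 1, Algorithm 1 is dominant-strategy incentive compatible and ex post individually rational. Its cost is at most $C\log(n+1)\cdot\mathrm{OPT}$, and its privacy levels can be computed in time $O(n\log n)$.*

The same proof applies when the platform's error is the worst-case excess risk over $\mathcal F$. One replaces $W\alpha^2$ by $W\alpha$ and uses Theorem 3. The approximation factor is then $C\sqrt{\log(n+1)}$.

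## 6. Conclusion and discussion

In high dimensions, a platform needs a small privacy loss from many users to control sampling error, and a large aggregate budget to make its guarantee pure. We showed that different users can supply these two inputs, and that using this fact gives near-optimal estimators and mechanisms. The results have the following limits.

- **Logarithmic gap.** The bounds in Theorem 2 differ by a factor of order $\log n$. Theorem 3 is tight over the class $\mathcal F$, and a particular loss may be easier.
- **Computation.** The privacy levels are computed efficiently, but we do not know how to sample from $h_{\mathbf x}$ in polynomial time.
- **Independence and trust.** We assume a trusted platform and sensitivities that are independent of the records. We do not treat the local model or correlated sensitivities.

## Appendix. Proofs

Write $s_\nu(z)=\partial\log p_\nu(y)/\partial\nu_z$, suppressing $y$. Definition 2 gives, for all real $v$,
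$$\log p_{\nu+v\delta_z}(y)\ge\log p_\nu(y)+v\,s_\nu(z)-v^2/2.\tag{A1}$$

The function $h_{\mathbf x}$ is positive, because $H_y(u)\ge\log p_0(y)$ and the $\phi_i$ are bounded. It is also measurable. To see this, enumerate the rational points $\nu$ and restrict the supremum in $H_y$ to the first $N$ of them. The resulting functions of $y$ are measurable, and they increase to $h_{\mathbf x}$ by compactness of the box.

### Proof of Lemma 2

Put $R_z=R$ if $z$ occurs in $\mathbf x$, and $R_z=B$ otherwise. Restrict the infimum defining $h_{\mathbf x}$ to the smaller box $\{|u(z)|\le R_z\text{ for all }z\}$. On this box, $\phi_i(u(x_i))=a\,u(x_i)$. Hence
$$\log h_{\mathbf x}(y)\le\inf_u\sup_c\{\log p_{\mu+c}(y)-\langle u,c\rangle\}=\sup_c\Big\{\log p_{\mu+c}(y)-\sum_zR_z|c_z|\Big\}.$$
The equality is the minimax theorem (Sion 1958): the expression is linear in $u$ on a compact convex set, and it is continuous and concave in $c$.

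Fix $c$. Independently round each $c_z$ to one of its two neighbors in $R_z\mathbb Z$, preserving its expectation, and call the result $c'$. Then $\mathbb E|c'_z|=|c_z|$ and $\mathrm{Var}(c'_z)\le R_z|c_z|$. Applying (A1) to one coordinate at a time gives
$$\mathbb E\Big[\log p_{\mu+c'}(y)-\tfrac12\sum_zR_z|c'_z|\Big]\ge\log p_{\mu+c}(y)-\sum_zR_z|c_z|.$$
Therefore
$$h_{\mathbf x}(y)\le\sum_{c'\in\prod_zR_z\mathbb Z}p_{\mu+c'}(y)\exp\Big(-\tfrac12\sum_zR_z|c'_z|\Big).$$
Each $p_{\mu+c'}$ integrates to one, so
$$\int h_{\mathbf x}\le\prod_z\sum_{m\in\mathbb Z}e^{-|m|R_z^2/2}\le\exp\Big(4\sum_ze^{-R_z^2/2}\Big).$$
Finally, $\sum_ze^{-R_z^2/2}\le ne^{-R^2/2}+|\mathcal X|e^{-B^2/2}\le2ne^{-\ell}$. ∎

### Proof of Lemma 3

There are at most $n$ scales. Indeed, if $0$ is a scale, then $64\lambda R=K(t_0)\le nt_0\le nR^2$. Every scale therefore satisfies $2^k\le\lambda/R\le n$.

**Step 1: Two likely events.** By (A1),
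$$1=\mathbb E\,\frac{p_{\mu+R\delta_z}(Y)}{p_\mu(Y)}\ge\mathbb E\,e^{Rs_\mu(z)-R^2/2}.$$
By Markov's inequality and a union bound, with probability at least $1-ne^{-\ell}$,
$$s_\mu(x_j)\le R\quad\text{for all }j.\tag{A2}$$

Now fix $Y=y$. A *move* adds $\pm r_k\delta_{x_j}$ to the current vector $\nu$, for some scale $k$ and some record $j$. There are at most $2n^2$ moves. For a sequence $w$ of $|w|$ moves, let $\nu_w$ be the result of applying it to $\mu$, and define
$$T_{w,k}=\{j:s_{\nu_w}(x_j)\ge3r_k\}.$$
These sets do not depend on $\sigma$.

Fix a set $T$ and let $V=\sum_ib_{ik}\mathbf 1\{\sigma(i)\in T\}$. The indicators are negatively associated, so the expectation of a product of nonnegative decreasing functions of them is at most the product of the expectations (Joag-Dev and Proschan 1983). Using (3) and $1-e^{-v}\ge v/2$ on $[0,1]$,
$$\mathbb Ee^{-V/B_k}\le\prod_i\Big(1-\frac{|T|}n\cdot\frac{b_{ik}}{2B_k}\Big)\le\exp\Big(-\frac{4ar_k|T|}{B_k}\Big).$$
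Thus, for given $w$ and $k$, the inequality
$$\sum_ib_{ik}\mathbf 1\{\sigma(i)\in T_{w,k}\}\ge4ar_k|T_{w,k}|-3\ell B_k|w|\tag{A3}$$
fails with probability at most $e^{-3\ell|w|}$. The probability that it fails for some scale and some nonempty $w$ is at most
$$n\sum_{m\ge1}(2n^2e^{-3\ell})^m\le ne^{-\ell}.$$
If $w$ is empty and (A2) holds, then $T_{w,k}$ is empty and (A3) is trivial.

So with probability at least $1-2ne^{-\ell}$, (A2) holds and (A3) holds for all $w$ and $k$. The rest of the proof is deterministic on this event.

**Step 2: The inequality to be proved.** Fix $u\in[-B,B]^{\mathcal X}$ with $H_y(u)<\infty$. Define
$$\Gamma(\nu)=\log p_\nu(y)-\log p_\mu(y)-\langle u,\nu-\mu\rangle,\qquad G=\sup_\nu\Gamma(\nu).$$
Then $\Gamma(\mu)=0$ and $H_y(u)+\langle u,\mu\rangle=\log p_\mu(y)+G$. Also,
$$\phi_i(v)-av\ge-a(v-4R)^++\sum_kb_{ik}\mathbf 1\{v\ge2r_k\}.$$
It therefore suffices to show
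$$a\sum_j(u(x_j)-4R)^+\le G+\sum_k\sum_ib_{ik}\mathbf 1\{u(x_{\sigma(i)})\ge2r_k\}.\tag{A4}$$
We will use the following form of (A1):
$$\Gamma(\nu+v\delta_z)\ge\Gamma(\nu)+v\,(s_\nu(z)-u(z))-v^2/2.\tag{A5}$$

**Step 3: Very large values of $u$.** Let $L=\max_ju(x_j)-R$, and suppose first that $L\ge2\lambda$. Apply (A5) at $\mu$ with $v=-L$ and $z$ a maximizing record. By (A2), $G\ge L^2/2\ge\lambda L$, which proves (A4).

Suppose now that $L<2\lambda$. If $u(x_j)\ge4r_k$ for some integer $k\ge0$, then $3r_k<2\lambda$ and $16r_k^2\le B^2=R^2+2\log|\mathcal X|$. Hence $r_k^2\le D$, so $k$ is a scale. The intervals $[4r_k,8r_k)$ have length $4r_k$ and partition $[4R,\infty)$. It follows that
$$a\sum_j(u(x_j)-4R)^+\le\sum_{\text{scales }k}4ar_k\,\#\{j:u(x_j)\ge4r_k\}.\tag{A6}$$

**Step 4: Compression.** Start at $\nu=\mu$ and process the scales from largest to smallest. At scale $k$, as long as some record has $|s_\nu(x_j)-u(x_j)|>r_k$, make the move
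$$\nu\leftarrow\nu+r_k\,\mathrm{sign}\big(s_\nu(x_j)-u(x_j)\big)\,\delta_{x_j}.$$
By (A5), each such move increases $\Gamma$ by at least $r_k^2/2$. The procedure therefore terminates. If it makes $m_k$ moves at scale $k$, then
$$\sum_km_kr_k^2\le2G.$$

Let $w_k$ be the sequence of all moves made by the end of scale $k$, so that $|w_k|=\sum_{k'\ge k}m_{k'}$. The stopping rule gives
$$\{j:u(x_j)\ge4r_k\}\subseteq T_{w_k,k}\subseteq\{j:u(x_j)\ge2r_k\}.$$
By (A3) and $3\ell B_k=\frac38r_k^2$,
$$4ar_k\,\#\{j:u(x_j)\ge4r_k\}\le\sum_ib_{ik}\mathbf 1\{u(x_{\sigma(i)})\ge2r_k\}+\tfrac38r_k^2|w_k|.$$
The last terms sum to at most $G$, because
$$\tfrac38\sum_kr_k^2|w_k|=\tfrac38\sum_{k'}m_{k'}\sum_{k\le k'}r_k^2\le\tfrac12\sum_{k'}m_{k'}r_{k'}^2\le G.$$
Summing over the scales and using (A6) proves (A4). ∎

### Proof of Theorem 1

By (1) and (3), the range of $\phi_i$ has length at most $5aR+\varepsilon_i/4\le\varepsilon_i/2$. Changing $x_i$ thus changes both $h_{\mathbf x}(y)$ and $\int h_{\mathbf x}$ by a factor of at most $e^{\varepsilon_i/2}$. The integral is positive, and it is finite by Lemma 2. So $M$ is well defined and $\boldsymbol\varepsilon$-private.

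Let $q_\sigma$ be the density of $M(\mathbf x_\sigma)$. On the event of Lemma 3, Lemma 2 gives $q_\sigma(Y)\ge(1-8ne^{-\ell})\,p_\mu(Y)$. Hence
$$\mathbb E_\sigma\|q_\sigma-p_\mu\|_{\mathrm{TV}}=\mathbb E\Big(1-\frac{q_\sigma(Y)}{p_\mu(Y)}\Big)^+\le8ne^{-\ell}+2ne^{-\ell}.$$
For i.i.d. records, $\mathbf x_\sigma$ has the same law as $\mathbf x$, and $\mu$ does not depend on the order. ∎

### Proof of the upper bounds in Theorems 2 and 3

If $\rho>1/2$, the constant output $0$ satisfies both bounds. Assume that $\rho\le1/2$, and put $\Lambda=\sqrt d/\rho$. We first transform the profile so that condition (1) can be met.

**Lemma A1.** *There are $\gamma\ge1$, an integer $n'\in[1/(8\rho^2),n]$, and a profile $\boldsymbol\varepsilon'$ on $n'$ users with budget curve $K'$, such that*
$$\min_i\varepsilon'_i\ge\frac{\Lambda\sqrt\gamma}{16n'},\qquad K'(t)\ge\frac{\Lambda\sqrt t}8\quad\text{for }\gamma\le t\le d.$$
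*Moreover, one can select $n'$ of the records, independently of their values, so that running any $\boldsymbol\varepsilon'$-private algorithm on them is $\boldsymbol\varepsilon$-private.*

*Proof.* Let $\gamma$ be the smallest number in $[1,d]$ such that $K(t)\ge\Lambda\sqrt t$ on $[\gamma,d]$. By (4), it exists and $\gamma\le\tau\vee1$.

*Case $\gamma=1$.* Put $h=\tau\wedge1$. Then $K(h)\ge\Lambda$, and $K(h)/h\ge K(\tau)/\tau\ge\rho^{-2}\ge4$ by (5).

Keep the users with $\varepsilon_i\ge h$. Greedily pack the others into groups whose levels sum to a number in $[h,2h)$, and discard a remainder whose levels sum to less than $h$. Replace each group by one virtual user of level $h/2$. Her record is that of a member chosen with probability proportional to $\varepsilon_i$.

To check privacy, suppose member $i$ is chosen with probability $\beta\le\varepsilon_i/h$, and fix an event. Let $A$ and $A'$ be its probabilities when $i$ is chosen, for two values of her record. Let $A''$ be its probability when another member is chosen. Since $A\le e^{h/2}(A'\wedge A'')$ and $e^{h/2}-1\le h$,
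$$\beta(A-A')\le\beta h\,(A'\wedge A'')\le\varepsilon_i\big(\beta A'+(1-\beta)A''\big).$$
So the probability of the event changes by a factor of at most $1+\varepsilon_i\le e^{\varepsilon_i}$.

For $t\ge h$ we have $K'(t)\ge(K(t)-h)/4\ge K(t)/8$. Also $n'h\ge K'(h)\ge K(h)/8$, and every new level is at least $h/2$. The stated bounds follow.

*Case $\gamma>1$.* Continuity gives $K(\gamma)=\Lambda\sqrt\gamma$. By (5), $\gamma\le\tau\le d/4$, and therefore $K(4\gamma)\ge2K(\gamma)$. Keep only the $n'$ users with $\varepsilon_i>\gamma$. Then
$$3\gamma n'\ge K(4\gamma)-K(\gamma)\ge K(\gamma).$$
It follows that $n'\ge K(\tau)/(3\tau)\ge1/(3\rho^2)$ and that $\min_i\varepsilon'_i\ge\gamma\ge\Lambda\sqrt\gamma/(3n')$. For $t\ge\gamma$, we have $K'(t)=K(t)-K(\gamma)+\gamma n'\ge K(t)/3$. ∎

Round each selected record to a $1/n$-net $\mathcal X$ of $\mathbb B$ with $|\mathcal X|\le(3n)^d$. The rounded records are i.i.d. Rounding changes the mean and every loss value by at most $1/n$.

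Take $\ell=\log(10n^2)$ and $\varepsilon_0=\Lambda/(512n')$. Since $\log|\mathcal X|\le d\ell$, Lemma A1 gives (1) and (2) for the $n'$ users. Theorem 1 then simulates any smooth log-concave algorithm within total variation $1/n$, with $\lambda=\Lambda/(512\sqrt{2\ell})$. In particular,
$$\frac1{n'}+\frac d{\lambda^2}\le C\rho^2\ell.\tag{A7}$$
Rounding and simulation add $O(1/n)$ to the risks below. This is negligible by (5).

*Mean estimation.* Take $p_\nu=N(\sum_z\nu_zz,I)$, and output the projection of $y/\lambda$ onto $\mathbb B$. Its mean squared error for the rounded distribution is at most $1/n'+d/\lambda^2$. Now apply (A7).

*Convex learning.* Let $J=n'^2$ and $\eta=s/J$, where $s=(1/n'+d/\lambda^2)^{-1/2}$. Start at $w_1=0$. In round $j\le J$, release
$$y_j=J^{-1/2}\sum_z\nu_z\nabla f(w_j,z)+N(0,I),$$
where $\nabla f$ is a subgradient of norm at most one. Let $w_{j+1}$ be the projection of $w_j-\eta\sqrt J\,y_j/\lambda$ onto $\mathbb B$. Output the average of $w_1,\dots,w_J$. By Lemma 1, this algorithm is smooth log-concave.

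At $\nu=\mu$, it is projected gradient descent on the empirical risk with noise $N(0,J\lambda^{-2}I)$. The standard bound on its expected excess empirical risk is
$$\frac1{2s}+\frac\eta2\Big(1+\frac{dJ}{\lambda^2}\Big).$$

For generalization, we use the stability argument of Bassily et al. (2020). Replace one record, keep the same noise, and let $\Delta_j$ be the distance between the two $j$-th iterates. Monotonicity of subgradients gives
$$\Delta_{j+1}^2\le\Delta_j^2+4\eta\Delta_j/n'+4\eta^2.$$
Thus $\Delta=\max_j\Delta_j$ satisfies $\Delta^2\le4s\Delta/n'+4s^2/J$, and so $\Delta\le6s/n'$. Exchanging a record with a fresh one shows that the expected generalization gap is at most $6s/n'$. The total excess risk is $O(1/s)$, and (A7) completes the proof. ∎

### Proof of the lower bounds in Theorems 2 and 3

The argument combines the mixture construction of Barber and Duchi (2014) with a split into public and private users, as in Lowy et al. (2024). Here both the split and the mixture depend on $t$.

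If $K(d)<d$, raise one level until $K(d)=d$. This can only lower the risk, and it leaves $\rho=1$. So assume $K(d)\ge d$, and let $t$ attain the maximum in (4). Put
$$s=t\wedge1,\qquad b=\sqrt{st/d}\le1,\qquad\omega=\frac{d}{4sK(t)}\le\frac14 .$$
Then $\omega b=\rho/4$.

For $v\in\{\pm1\}^d\cup\{0\}$, let $Q_v$ have independent coordinates in $\{\pm d^{-1/2}\}$ with means $bv_j/\sqrt d$. Let $P_v$ equal $Q_v$ with probability $\omega$ and the point mass at the origin otherwise. The mean of $P_v$ is $\rho v/(4\sqrt d)$. Moreover,
$$\mathrm{KL}(P_v\|P_0)\le\omega db^2=\omega st,\qquad\|P_v-P_0\|_{\mathrm{TV}}\le\omega s.$$
The second bound is trivial for $t\ge1$. For $t<1$, it follows from Pinsker's inequality applied to $Q_v$ and $Q_0$.

Draw $V$ uniformly from $\{\pm1\}^d$, draw the records from $P_V$, and let $Y$ be an $\boldsymbol\varepsilon$-private output. Let $O=\{i:\varepsilon_i>t\}$. Then $I(V;X_O)\le|O|\,\omega st$.

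Given $V$ and $X_O$, couple each remaining record with a draw from $P_0$ so that the two differ with probability at most $\omega s$. For fixed datasets, the KL divergence between the output laws is at most the sum of the levels of the records that differ. Joint convexity of the divergence gives
$$I(V;Y\mid X_O)\le\omega s\sum_{i\notin O}\varepsilon_i.$$
Adding the two bounds yields $I(V;Y)\le\omega sK(t)=d/4$.

Let $m_j=\mathbb E[V_j\mid Y]$. By Pinsker's inequality and independence of the $V_j$,
$$\tfrac12\sum_j\mathbb Em_j^2\le\sum_jI(V_j;Y)\le I(V;Y)\le\frac d4.$$
The Bayes mean squared error is therefore at least
$$\frac{\rho^2}{16}\Big(1-\frac1d\sum_j\mathbb Em_j^2\Big)\ge\frac{\rho^2}{32}.$$
For the linear loss and $\hat w\in\mathbb B$, the Cauchy–Schwarz inequality gives $\mathbb E\langle\hat w,V\rangle/\sqrt d\le2^{-1/2}$. The excess risk is then at least $(\rho/4)(1-2^{-1/2})\ge\rho/14$. ∎

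### Proof of Proposition 1

Here $\tau=d^{-3/2}$, $K(\tau)=d^{5/2}$ and $\sum_i\varepsilon_i\ge d^3$. By (6), $\rho^2=d^{-4}=1/n$, and Theorem 2 gives the upper bound.

A threshold estimator either uses at most $d^3$ users or has level at most $d^{-3/2}$. The corresponding profile has $\rho^2\ge d^{-3}$, by (5) in the first case and by (6) in the second. Theorem 2 gives the lower bound.

For a linear estimator, let $P$ be uniform on two antipodal unit vectors. The error is $\sum_iw_i^2+\mathbb E\|Z\|^2$. If the users at level $1$ carry total weight at least $1/2$, then the first term is at least $1/(4d^3)$.

Otherwise, some cautious user has $w_i\ge1/(2n)$, and we use a packing argument (Hardt and Talwar 2010). Her privacy implies that shifting $Z$ by a vector of length at most $1/n$ changes probabilities by a factor of at most $\exp(d^{-3/2})$. A shift of length $L$ therefore changes them by a factor of at most $\exp(d^{5/2}L+1)$.

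Take any $r>0$ with $r^2\ge2\mathbb E\|Z\|^2$, so that $\mathbb P(\|Z\|\le r)\ge1/2$. There are at least $4^d$ disjoint balls of radius $r$ with centers of norm at most $8r$. Hence
$$1\ge\tfrac12\,4^d\exp(-8rd^{5/2}-1),$$
which gives $r\ge d^{-3/2}/16$. Thus $\mathbb E\|Z\|^2\ge d^{-3}/512$. ∎

### Proof of Proposition 2

Put $\varepsilon=20\varepsilon_0$ and $d=\lfloor n\varepsilon\rfloor\ge n\varepsilon/2$. Consider the Gaussian mean estimator on the $1/n$-net of $\mathbb B\subset\mathbb R^d$ used above. Simulating it gives
$$\mathcal L_d=O(1/n+d/\lambda^2)=O\big(\ell/(n\varepsilon)\big).$$
If $m+1>d$, there is nothing to prove. Otherwise, $K(1)\ge n\varepsilon\ge d$, so $t=d/(m+1)$ lies in $[\tau\vee1,d]$. We have $K(t)\le mt+n\varepsilon\le3d$, and hence $\rho^2\ge1/(9(m+1))$. Theorem 2 completes the proof. ∎

### Proof of Proposition 3

The case $\alpha=1$ is trivial, so let $\alpha<1$. We claim that $\rho(\boldsymbol\varepsilon)\le\alpha$ if and only if
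$$K(t)\ge\frac{\sqrt{d(t\vee1)}}\alpha\qquad\text{for all }t\in[\tau_\alpha,d].\tag{A8}$$
If $\rho\le\alpha$, then $\tau\le\tau_\alpha$ by (5), and (A8) follows from (4).

Conversely, (A8) at $t=\tau_\alpha$ gives $(\tau_\alpha\wedge1)K(\tau_\alpha)\ge d$, so $\tau\le\tau_\alpha$. For $t\in[\tau,\tau_\alpha]$, we have $K(t)\ge d/(t\wedge1)$. The ratio in (4) is then at most $t(t\wedge1)/d\le\alpha^2$. For larger $t$, it is at most $\alpha^2$ by (A8). This proves the claim.

Sort the levels in decreasing order, and let $U_k$ be the sum of all but the $k$ largest. Since the levels are at most $E$,
$$K(t)=\min_{0\le k\le n}\{k\,(t\wedge E)+U_k\}.$$
Thus (A8) is equivalent to $U_k\ge S_k(\alpha)$ for all $k$. Because $U_n=0$, this requires that $\alpha$ be attainable.

As a function of $k$, $S_k(\alpha)$ is a maximum of affine functions with slopes in $[-E,0]$. So $e_k(\alpha)$ is nonincreasing in $k$ and lies in $[0,E]$. If $\alpha$ is attainable, this profile has $U_k=S_k(\alpha)$ for every $k$, and it is therefore feasible.

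For any feasible profile, the rearrangement inequality and summation by parts give, with $\psi_{(0)}=0$,
$$\sum_k\psi_{(k)}\varepsilon_k\ge\sum_{k=0}^{n-1}(\psi_{(k+1)}-\psi_{(k)})\,U_k\ge\sum_{k=0}^{n-1}(\psi_{(k+1)}-\psi_{(k)})\,S_k(\alpha)=\sum_k\psi_{(k)}e_k(\alpha).\qquad∎$$

### Proof of Theorem 4

We use the procurement form of Myerson's (1981) lemma. Every Bayesian incentive compatible, interim individually rational mechanism satisfies
$$\mathbb E\pi_i\ge\mathbb E[\psi_i(c_i)\,\varepsilon_i(\mathbf c)].$$
If each $\varepsilon_i$ is nonincreasing in $c_i$ for every $\mathbf c_{-i}$, then the payments of Algorithm 1 attain equality. They also make the mechanism dominant-strategy incentive compatible and ex post individually rational.

Algorithm 1 minimizes $W\alpha^2+\sum_i\psi_i\varepsilon_i$ over a fixed finite set, consisting of the attainable grid values $\alpha$ paired with the permutations of $e(\alpha)$. Let $\Phi(\mathbf c)$ be the minimum. Suppose that $\psi_i$ rises to $\psi'_i$ and that user $i$'s level changes from $\varepsilon_i$ to $\varepsilon'_i$. Adding the two optimality inequalities gives $(\psi'_i-\psi_i)(\varepsilon'_i-\varepsilon_i)\le0$. Under Assumption 1, the allocation is therefore monotone.

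By Proposition 3 and Theorem 2, the cost of Algorithm 1 is at most $C\log(n+1)\,\mathbb E\Phi(\mathbf c)$.

Now take any feasible mechanism and any report $\mathbf c$, and let $\rho=\rho(\boldsymbol\varepsilon(\mathbf c))$. Since $\rho\ge n^{-1/2}$, the grid contains some $\alpha\in[\rho,2\rho]$, and this $\alpha$ is attainable. Theorem 2 and Proposition 3 give
$$W\cdot\mathrm{MSE}(\mathbf c)+\sum_i\psi_i\varepsilon_i(\mathbf c)\ge\frac{W\alpha^2}{128}+\sum_k\psi_{(k)}e_k(\alpha)\ge\frac{\Phi(\mathbf c)}{128}.$$
Taking expectations shows that $\mathrm{OPT}\ge\mathbb E\Phi(\mathbf c)/128$.

Finally, the maximum defining $S_k(\alpha)$ is attained at one of $\tau_\alpha$, $1$, $E$, $d$ and $d/(2\alpha k)^2$. Each of the $O(\log n)$ grid values thus takes $O(n)$ arithmetic operations after sorting. ∎
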